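\documentclass{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\cub}{\operatorname{cub}}
\newcommand{\boxi}{\operatorname{box}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}
\title{A Short Proof of the Claw Number Bound\\ for the Cubicity of Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{cubicity} $\cub(G)$ of a graph $G$ is the least dimension in which
$G$ is an intersection graph of axis-parallel unit cubes. Its \emph{claw
number} $\psi$ is the largest number of leaves of an induced star. Adiga and
Chandran proved that every interval graph satisfies
$\ceil{\log_2\psi}\le\cub(G)\le\ceil{\log_2\psi}+2$.

We give a short, self-contained proof. It starts from an arbitrary interval
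representation and uses one counting argument and one explicit formula for
the cubes. It also gives their bound $\cub(G)\le\ceil{\log_2\alpha}$, where
$\alpha\ge2$ is the independence number, and it allows $\psi$ to be replaced
by $\psi-1$ in the upper bound when $\psi\ge2$.
\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple. A \emph{box} in
$\mathbb{R}^b$ is a product of $b$ closed intervals, and it is a \emph{cube}
if they all have length $1$. The \emph{cubicity} $\cub(G)$ of a graph $G(V,E)$
is the least $b\ge1$ for which $G$ is the intersection graph of a family of
cubes in $\mathbb{R}^b$. Allowing all boxes gives the \emph{boxicity}
$\boxi(G)$, and the graphs of boxicity $1$ are the \emph{interval graphs}.
Both parameters are due to Roberts \cite{Roberts}, who showed that the star
$K_{1,m}$, $m\ge2$, has cubicity $\ceil{\log_2 m}$. Thus cubicity is unbounded
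even on interval graphs.

For an interval graph $G$, Chandran and Mathew \cite{CM} obtained the upper
bound $\ceil{\log_2|V|}$, and Chandran, Francis and Sivadasan \cite{CFS}
obtained $\ceil{\log_2\Delta}+4$ in terms of the maximum degree $\Delta$.
Adiga and Chandran \cite{AC} then showed that induced stars determine the
cubicity up to an additive constant.

\begin{definition}
For a graph $G$ with at least one edge, the \textbf{claw number} $\psi(G)$ is
the maximum $m$ for which $G$ contains an induced $K_{1,m}$.
\end{definition}

\begin{theorem}[Adiga and Chandran \cite{AC}]\label{thm:main}
Every interval graph $G$ with claw number $\psi$ satisfies
\[
\ceil{\log_2\psi}\le\cub(G)\le\ceil{\log_2\psi}+2.
\]
\end{theorem}

Related bounds were found for asteroidal triple free graphs by Bhowmick and
Chandran \cite{BC}, and for graphs of small chromatic number by Chandran,
Mathew and Rajendraprasad \cite{CMR}. Our purpose is to prove
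Theorem~\ref{thm:main} more simply. The only earlier proof known to us is the
original one.

That proof orders the maximal cliques, labels the vertices by a greedy
algorithm, and enlarges $G$ until $\psi$ is a power of two. It then rescales
the line piecewise, using a maximum independent set, and shows that every
rescaled interval is shorter than $\psi-\frac12$. Finally it extends the
intervals to this common length and checks the non-edges in four cases. The
rescaling is delicate because the common length has to be large enough to
cover each interval, yet small enough to keep distant intervals apart.

We remove the need to control lengths. We shrink the whole representation
into $[0,1]$ and move each vertex by an integer that depends only on its
label. The integer shifts keep distant vertices apart, and the endpoints
matter only for pairs near the adjacency threshold. The clique ordering, the
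greedy algorithm, the enlargement, the piecewise rescaling and the length
estimate all become unnecessary, and one inequality handles every non-edge.

Several ideas are retained from earlier work. Using one coordinate for each
binary digit of a label goes back to \cite{CM}. From \cite{AC} we take the
choice between left and right endpoints according to a digit, and the
grouping of labels into blocks, with two extra coordinates for the two
parities of a block. Our label is the usual height in a partial order; it
coincides with the greedy label of \cite{AC}, although we do not use this.
The description of unit interval graphs by consecutive layers of cliques,
which lies behind formula~\eqref{eq:pi} below, is also known; see Lozin
\cite{Lozin}. No result of these papers is assumed in the proof.

\subsection{Some Basic Facts}
\begin{definition}
An \textbf{indifference graph} (or unit interval graph) on $V$ is a graph
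given by a map $\Pi:V\to\mathbb{R}$ and a threshold $t>0$: its edges are the
pairs of distinct vertices $u,v$ with $|\Pi(u)-\Pi(v)|\le t$.
\end{definition}
For graphs on a common vertex set, $\bigcap_i G_i$ denotes the graph formed
by their common edges.

\begin{lemma}[Roberts \cite{Roberts}]\label{lem:int}
If $G$ is the intersection of $b\ge1$ indifference graphs, then
$\cub(G)\le b$.
\end{lemma}
\begin{proof}
Scale the defining maps $\Pi_1,\dots,\Pi_b$ so that each threshold is $1$,
and represent $v$ by the cube $\prod_{i=1}^{b}[\Pi_i(v),\Pi_i(v)+1]$.
\qed
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
The lower bound is the standard count of corners. If two closed unit
intervals meet, each contains an endpoint of the other. Hence, if two cubes in
$\mathbb{R}^b$ meet, each contains a corner of the other. The $\psi$ leaves of
an induced star have pairwise disjoint cubes, which therefore contain
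different corners of the cube of the centre. So $\psi\le2^{\cub(G)}$.

For the upper bound, put $p=\ceil{\log_2\psi}$. We will write $G$ as an
intersection of $p+2$ indifference graphs. Fix any representation of $G$ by
intervals $[l(v),r(v)]$, translated and scaled so that they all lie in
$[0,1]$.

\subsection{Vertex Labelling by Height}
Say that $u$ \emph{precedes} $v$, written $u\prec v$, if $r(u)<l(v)$. This is
a strict partial order, and two distinct vertices are comparable exactly when
they are non-adjacent. In particular, chains are independent sets. The
\emph{height} $h(v)\ge0$ is the largest number of vertices in a chain all of
whose members precede $v$. Appending $u$ to a chain that precedes $u$ shows
that
\begin{equation}\label{eq:mono}
u\prec v\ \Longrightarrow\ h(u)<h(v).
\end{equation}

\begin{lemma}\label{lem:height}
If $uv\in E$, then $|h(u)-h(v)|\le\psi-1$.
\end{lemma}
\begin{proof}
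Take a chain of $h(v)+1$ vertices ending in $v$. It does not contain $u$,
since $uv\in E$. Each member $w$ satisfies $l(w)\le l(v)\le r(u)$, so $w$
either precedes $u$ or is adjacent to $u$. At most $h(u)$ members precede $u$.
At most $\psi$ are adjacent to $u$, as the chain is independent. Hence
$h(v)+1\le h(u)+\psi$, and the same holds with $u$ and $v$ exchanged.
\qed
\end{proof}

\subsection{Constructing the Indifference Graphs}
Define $g_0,\dots,g_{p+1}:V\to\mathbb{Z}$ as follows. For $0\le i<p$, let
$g_i(v)\in\{0,1\}$ be the coefficient of $2^i$ in the binary expansion of
$h(v)$. Let
\[
g_p(v)=\floor{h(v)/2^p},\qquad g_{p+1}(v)=g_p(v)+1.
\]
Since $\psi-1\le2^p$, Lemma~\ref{lem:height} gives the following for
$i\in\{p,p+1\}$. For $i<p$ it is trivial.

\begin{observation}\label{obs:layer}
If $uv\in E$, then $|g_i(u)-g_i(v)|\le1$ for every $i$.
\end{observation}

For $0\le i\le p+1$, let $U_i$ be the indifference graph on $V$ with threshold
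$2$ and map
\begin{equation}\label{eq:pi}
\Pi_i(v)=
\begin{cases}
3k+r(v)   & \text{if } g_i(v)=2k,\\
3k+2+l(v) & \text{if } g_i(v)=2k+1,
\end{cases}
\qquad k\in\mathbb{Z}.
\end{equation}
Thus the vertices with $g_i=0,1,2,3,4,\dots$ are sent into the intervals
$[0,1]$, $[2,3]$, $[3,4]$, $[5,6]$, $[6,7],\dots$ respectively.

\subsection{Proof that $G=\bigcap_{i=0}^{p+1}U_i$}
\begin{lemma}\label{lem:adj}
Each edge $uv$ of $G$ is an edge of every $U_i$.
\end{lemma}
\begin{proof}
If $g_i(u),g_i(v)\in\{2k-1,2k\}$ for some $k$, then $\Pi_i(u)$ and $\Pi_i(v)$
both lie in $[3k-1,3k+1]$, which has length $2$. Otherwise, by
Observation~\ref{obs:layer} and symmetry, we may assume that $g_i(u)=2k$ and
$g_i(v)=2k+1$. Since $0\le l(v)\le r(u)\le1$,
\[
\Pi_i(v)-\Pi_i(u)=2+l(v)-r(u)\in[1,2].
\]
In both cases $uv$ is an edge of $U_i$.
\qed
\end{proof}

\begin{lemma}\label{lem:nonadj}
Each non-edge $uv$ of $G$ is a non-edge of some $U_i$.
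\end{lemma}
\begin{proof}
Say $u\prec v$, so that $h(u)<h(v)$ by \eqref{eq:mono}. There is an index $i$
such that
\[
g_i(u)\text{ is even}\quad\text{and}\quad g_i(u)<g_i(v).
\]
Indeed, if $g_p(u)<g_p(v)$, then one of $p$ and $p+1$ is such an index.
Otherwise $g_p(u)=g_p(v)$. Then the highest binary position $i$ in which
$h(u)$ and $h(v)$ differ is less than $p$, and there $g_i(u)=0$ and
$g_i(v)=1$.

Write $g_i(u)=2k$. As $g_i(v)\ge2k+1$, formula~\eqref{eq:pi} gives
$\Pi_i(v)\ge3k+2+l(v)$. Therefore
\[
\Pi_i(v)-\Pi_i(u)\ge2+l(v)-r(u)>2,
\]
and $uv$ is not an edge of $U_i$.
\qed
\end{proof}

By Lemmas~\ref{lem:adj} and~\ref{lem:nonadj}, $G$ is the intersection of
$U_0,\dots,U_{p+1}$. Lemma~\ref{lem:int} now gives $\cub(G)\le p+2$, which
completes the proof of Theorem~\ref{thm:main}.

\medskip
Other choices of $p$ give two further bounds. The first saves one dimension
over Theorem~\ref{thm:main} when $\psi-1$ is a power of two. The second, and
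its corollary, are from \cite{AC}. We write $\alpha$ for the independence
number of $G$.

\begin{theorem}\label{thm:more}
Let $G$ be an interval graph. If $\psi\ge2$, then
$\cub(G)\le\ceil{\log_2(\psi-1)}+2$. If $\alpha\ge2$, then
$\cub(G)\le\ceil{\log_2\alpha}$.
\end{theorem}
\begin{proof}
The argument above needs only $\psi-1\le2^p$, so we may take
$p=\ceil{\log_2(\psi-1)}$. For the second bound take $p=\ceil{\log_2\alpha}$.
All heights are at most $\alpha-1$, so $g_p$ is identically zero. Hence
Observation~\ref{obs:layer} still holds, and the index found in
Lemma~\ref{lem:nonadj} is always less than $p$. Thus
$G=\bigcap_{i=0}^{p-1}U_i$.
\qed
\end{proof}

\begin{corollary}
Every non-complete graph $G$ has $\cub(G)\le\boxi(G)\ceil{\log_2\alpha}$.
\end{corollary}
\begin{proof}
Projecting an optimal box representation onto the axes expresses $G$ as the
intersection of $\boxi(G)$ interval graphs. Each contains $G$, so it has
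independence number at most $\alpha$. Each therefore has cubicity at most
$\ceil{\log_2\alpha}$, by Theorem~\ref{thm:more} or, if it is complete,
trivially. Represent each vertex by the product of its cubes in these
representations.
\qed
\end{proof}

Our argument does not decide whether the upper bound of
Theorem~\ref{thm:main} is ever attained, a question raised in \cite{AC}.

\end{document}
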